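\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On maximal stable and simple quotients of groups and types in $NTP_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}

\begin{document}
\maketitle

\begin{abstract}
We prove that a type-definable group with $NTP_2$ has, up to bounded index, a largest stable quotient and a largest simple quotient, both defined without extra parameters. This extends a theorem of Haskel and Pillay on $NIP$ groups. We also show that in a $NIP$ theory $T$, any stable hyperdefinable quotient of any complete type $p(x)$ is relatively defined by $|T|+|x|$ formulas. Together with an example in $ACVF$, this answers the questions of Krupi\'nski and Portillo on maximal stable quotients of types.
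\end{abstract}

\section{Introduction and preliminaries}

Let $G$ be a group type-definable over $\emptyset$ in a $NIP$ theory $T$. Shelah \cite{Shelah} showed that $G$ has a least type-definable subgroup $G^{00}$ of bounded index. Haskel and Pillay \cite{HP} then showed that it has a least type-definable subgroup $G^{st}$ with stable quotient, and that $G^{st}$ is normal and type-definable over $\emptyset$. The problems raised in \cite{HP} were solved in \cite{KP1}.

The closest later result is due to Krupi\'nski and Portillo \cite{KP2}, who passed from groups to types. Assume that $T$ has $NIP$, that $p(x)\in S(\fC)$ is $A$-invariant, and that $\fC$ is $\beth_{(\beth_2(|x|+|T|+|A|))^+}$-saturated. They prove that, among the equivalence relations on $p$ which are relatively type-definable over a small subset of $\fC$ and have stable quotient, there is a finest one, $E^{st}$. They leave open whether the invariance of $p$ is needed, whether so much saturation is needed, and whether $E^{st}$ is relatively type-definable over $A$.

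We treat groups and types together. We weaken $NIP$ to $NTP_2$, allow simple quotients as well as stable ones, and obtain an optimal bound on the number of formulas. An example to keep in mind is the valuation ring of a nonprincipal ultraproduct of the fields $\mathbb Q_p$. It has $NTP_2$ \cite{Chernikov}, and its residue field is a simple unstable quotient. Simplicity of a quotient is made precise in Definition \ref{def:simple}.

The result for groups is:

\begin{Theorem}\label{thm:groups}
Let $G$ be a group which is type-definable over $\emptyset$ and has $NTP_2$. Let $\cP$ be either ``stable'' or ``simple'', and let $H$ range over the subgroups of $G$ which are type-definable with parameters.
\begin{enumerate}
\item There is a normal subgroup $N$ of $G$, type-definable over $\emptyset$, such that $G/H$ is $\cP$ if and only if $H\cap N$ has bounded index in $N$.
\item If $G/H$ is $\cP$, then $H$ has bounded index in a subgroup of $G$ which is an intersection of at most $|T|$ definable sets.
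\item If $G$ has $NIP$ and $G/H$ is $\cP$, then $H$ is itself an intersection of at most $|T|$ definable sets. For such $G$ one can choose $N$ so that $G/H$ is $\cP$ if and only if $H\supseteq N$.
\end{enumerate}
\end{Theorem}

The theorem of \cite{HP} is the stable case of the last sentence. The result for types is:

\begin{Theorem}\label{thm:types}
Let $B$ be any set and $p(x)\in S(B)$ any complete type with $NTP_2$. Let $E$ be a $B$-type-definable equivalence relation on $p$ such that $p/E$ is stable, or just simple. Then there is an equivalence relation $F\supseteq E$ on $p$, relatively defined by at most $|T|+|x|$ formulas over $B$, such that each $F$-class contains boundedly many $E$-classes. If $p$ has $NIP$, one can take $F=E$.
\end{Theorem}

Suppose $T$ has $NIP$. Take $B=\fC$, and let $E$ be the intersection of all $\fC$-type-definable equivalence relations on $p$ with stable quotient. Then $p/E$ is stable, so by Theorem \ref{thm:types} only $|T|+|x|$ parameters are needed to define $E$ on $p$. Thus $E^{st}$ exists for every complete type, invariant or not, as soon as sets of size $|T|+|x|$ count as small. This settles the first two questions from \cite{KP2}. The third has a negative answer, even when $A$ is a model (Example \ref{ex:acvf}). Further examples at the end of the paper show that the bound $|T|$ is optimal, that neither ``$NTP_2$'' nor ``bounded index'' can be deleted, and that ``type-definable'' cannot be replaced by ``invariant''.

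When $T$ itself is simple, Theorem \ref{thm:groups}(2) and the first part of Theorem \ref{thm:types} are familiar consequences of local character. For us only the quotients are simple, and the main work is in Lemmas \ref{lem:array} and \ref{lem:main}. The array built there is of the kind used by Chernikov, Kaplan and Simon \cite{CKS} in their chain condition for normal subgroups. The step that uses $NIP$ adapts the proof that $G^{00}$ exists (\cite{Shelah}, \cite{HPP}), with automorphisms in the role of group elements as in \cite{KP2}. The descent to $\emptyset$ is Wagner's version of Schlichting's theorem \cite{Wagner}. A related chain condition, for stable definable sets in $NIP$ theories, appears in \cite{SV}.

Throughout, $T=T^{eq}$ is a complete $L$-theory with monster model $\bar M$. Parameter sets, including $B$ and $\fC$ above, are small in $\bar M$. Tuples may be infinite, but groups live in a single sort. A type-definable set $X$ has $NTP_2$ if there is no array $(\varphi(x,c_{j,i}))_{j,i<\omega}$ whose rows are $k$-inconsistent for some fixed $k$ and whose paths are all consistent with $X$. It has $NIP$ if no family $(\varphi(x,c_j))_{j<\omega}$ is shattered by elements of $X$; this implies $NTP_2$. Nothing is assumed about the rest of $T$.

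A \emph{hyperdefinable set} over $A$ is a quotient $X/E$, where the set $X$ and the equivalence relation $E\subseteq X\times X$ are type-definable over $A$. As in \cite{HP}, it is \emph{stable} if $\tp(d_0,b_1/A)=\tp(d_1,b_0/A)$ whenever $(d_i,b_i)_{i<\omega}$ is $A$-indiscernible with $d_i\in X/E$.

An \emph{entourage} of $E$ is a symmetric definable relation $U(x,x')$ containing $E$. By compactness, every entourage $U$ contains an entourage $V$ over $A$ with $V\circ V\subseteq U$. For a formula $\varphi(x,y)$ put
$$\varphi^U(x,y):=\exists x'\,(U(x,x')\wedge\varphi(x',y)).$$

\begin{Definition}\label{def:simple}
A $(\varphi,U,k)$-tree of height $h$ in $X$ is a family $(c_\eta)$, indexed by the nonempty $\eta\in\omega^{\leq h}$, such that $\{\varphi^U(x,c_{\eta i}):i<\omega\}$ is $k$-inconsistent for each $\eta\in\omega^{<h}$, and $\{\varphi(x,c_{\eta|m}):1\leq m\leq h\}$ is consistent with $X$ for each $\eta\in\omega^h$. We call $X/E$ simple if, for every $L$-formula $\varphi$, entourage $U$ and $k<\omega$, the heights of such trees have a finite bound.
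\end{Definition}

When $E$ is equality this is the usual notion of a simple partial type (\cite{HKP}, \cite{Chernikov}). Lemma \ref{lem:local} shows that in general it amounts to local character of dividing.

We use types, indiscernibles and dividing for hyperimaginaries as in \cite{HKP} and \cite{Casanovas}. For $D\subseteq D'$, the type $\tp(d/D')$ \emph{divides} over $D$ if there is a $D$-indiscernible sequence $(D^i)_{i<\omega}$ with $D^0=D'$ such that no $d'$ satisfies $d'D^i\equiv_D dD'$ for all $i$. Nondividing is equivalent to every such sequence having a $D'$-conjugate which is indiscernible over $Dd$. This gives the first two parts of the following fact, which holds in any theory. The third is \cite[Corollary 2.6]{KP1}.

\begin{Fact}\label{fact}
(i) If $\tp(d/D')$ does not divide over $D$, and $\tp(e/D'd)$ does not divide over $Dd$, then $\tp(de/D')$ does not divide over $D$.

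(ii) If $\tp(d/D')$ does not divide over $D$, and $e$ is bounded over $Dd$, then $\tp(e/D')$ does not divide over $D$.

(iii) Let $X/E$ be over $A$, and $\mu=|T|+|x|+|A|$. If $X/E$ is stable and $\nu^\mu=\nu\geq\mu$, then the elements of $X/E$ have at most $\nu$ types over any model of size at most $\nu$ containing $A$. Conversely, this bound for a single $\nu\geq\mu$ implies stability.
\end{Fact}

\section{Proof of Theorems \ref{thm:groups} and \ref{thm:types}}

The first two lemmas carry standard arguments about simple theories over to hyperdefinable sets.

\begin{Lemma}\label{lem:local}
Let $X$ and $E$ be defined by at most $\lambda$ formulas over $A$, where $\lambda\geq|T|+|x|$. Then $X/E$ is simple if and only if, for every $d\in X/E$ and every increasing chain $(D_\alpha)$ of sets of hyperimaginaries containing $A$, there are at most $\lambda$ indices $\alpha$ such that $\tp(d/D_{\alpha+1})$ divides over $D_\alpha$.
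\end{Lemma}

\begin{proof}
Suppose that $d=a/E$ has $\lambda^+$ dividing indices, and let $\alpha$ be one of them. The set $Y_\alpha=\{a'\in X:a'/E\equiv_{D_{\alpha+1}}d\}$ is type-definable. By indiscernibility and compactness there are $k$ and an arbitrarily long sequence of automorphisms $\sigma_{\alpha,i}$ over $D_\alpha$ such that any $k$ of the sets $\sigma_{\alpha,i}(Y_\alpha)$ have empty intersection. Since $Y_\alpha$ is a union of $E$-classes, it is the intersection of the sets $\varphi^U(x,c)$, where $\varphi(x,c)$ runs through the finite conjunctions from a type defining $Y_\alpha$ and $U$ runs through a fixed basis of at most $\lambda$ entourages over $A$. By Erd\H{o}s--Rado, after passing to a subsequence, there are one such $\varphi(x,c_\alpha)$ and one $U$ for which $\{\varphi^U(x,\sigma_{\alpha,i}(c_\alpha)):i<\omega\}$ is $k$-inconsistent.

The same $(\varphi,U,k)$ occurs for infinitely many indices $\alpha_1<\alpha_2<\cdots$. Put $c_{i_1\ldots i_m}=\sigma_{\alpha_1,i_1}\cdots\sigma_{\alpha_m,i_m}(c_{\alpha_m})$. For $l>m$ the maps $\sigma_{\alpha_l,i}$ preserve $Y_{\alpha_m}$, so $\sigma_{\alpha_1,i_1}\cdots\sigma_{\alpha_h,i_h}(a)$ realizes the branch $i_1\ldots i_h$. We obtain $(\varphi,U,k)$-trees in $X$ of every finite height, so $X/E$ is not simple.

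Conversely, suppose that there are $(\varphi,U,k)$-trees in $X$ of every finite height. We may take $U$ over $A$. By compactness there is such a tree of height $\lambda^+$, with parameters at the successor levels, in which each node has $(2^{\lambda+|A|})^+$ successors. Choose a branch $(c_\alpha)_{\alpha<\lambda^+}$ so that $c_\alpha$ has infinitely many siblings of the same type as itself over $D_\alpha=Ac_{<\alpha}$. Let $a\in X$ realize this branch, and let $d=a/E$. If $(a'/E)c'\equiv_A dc_\alpha$ then $\varphi^U(a',c')$ holds. So an indiscernible sequence extracted from those siblings shows that $\tp(d/D_{\alpha+1})$ divides over $D_\alpha$, for every $\alpha$.
\end{proof}

\begin{Lemma}\label{lem:closure}
Let $E$, $F$ and the $E_i$ be type-definable equivalence relations on $X$, and let $\cP$ be ``stable'' or ``simple''.

(i) If $X/E$ is stable, then it is simple.

(ii) If $X/E_i$ is $\cP$ for all $i$ in a small set, then $X/\bigcap_iE_i$ is $\cP$.

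(iii) If $X/E$ is $\cP$ and each $E$-class meets boundedly many $F$-classes, then $X/F$ is $\cP$. This applies in particular when $F\supseteq E$.
\end{Lemma}

\begin{proof}
Let everything be over $A$, and put $\mu=|T|+|x|+|A|$.

(i) Let $\nu=\beth_{\mu^+}$, so that $2^{\mu^+}<\nu=\nu^\mu<\nu^{\mu^+}$. If $X/E$ is not simple, compactness gives a $(\varphi,U,k)$-tree in $X$ of height $\mu^+$ and branching $\nu$, with $U$ over $A$. Its parameters lie in a model $M\supseteq A$ of size $\nu$. Let $a_\eta\in X$ realize the branch $\eta$. If $a_\eta/E\equiv_M a_\rho/E$, then $a_\rho$ satisfies $\varphi^U$ all along $\eta$. For fixed $\rho$ this leaves fewer than $k$ choices at each node, hence at most $2^{\mu^+}$ choices of $\eta$. So there are more than $\nu$ types over $M$, and $X/E$ is unstable by Fact \ref{fact}(iii).

(ii) The stable case is \cite[Remark 1.4]{HP}. An entourage of $\bigcap_iE_i$ is an entourage of a finite subintersection, so in the simple case it suffices to treat two relations. Given $d_1=a/E_1$, $d_2=a/E_2$ and a chain $(D_\alpha)$, apply Lemma \ref{lem:local} to $d_1$ and $(D_\alpha)$, and to $d_2$ and $(D_\alpha d_1)$. By Fact \ref{fact}(i), $d_1d_2$ has at most $\mu$ dividing indices.

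(iii) In the simple case use Lemma \ref{lem:local} and Fact \ref{fact}(ii). In the stable case note that each $E$-class meets at most $2^\mu$ classes of $F$. So passing from $X/E$ to $X/F$ multiplies the number of types over a model by at most $2^\mu$, and Fact \ref{fact}(iii) applies.
\end{proof}

The configuration we have to rule out is the following.

\begin{Definition}
A branching sequence for $a$ over $B$ is a sequence $(X_\alpha/E_\alpha,U_\alpha)_{\alpha<\delta}$ such that, for each $\alpha$:
\begin{enumerate}
\item $X_\alpha/E_\alpha$ is a simple hyperdefinable set over $B$, $a\in X_\alpha$, and $U_\alpha$ is an entourage of $E_\alpha$ over $B$;
\item there are realizations $a_{\alpha,i}$ $(i<\omega)$ of $\tp(a/B)$, pairwise not $U_\alpha$-related, such that $E_\beta(a,a_{\alpha,i})$ for all $\beta<\alpha$ and all $i$.
\end{enumerate}
\end{Definition}

A branching sequence gives a tree of equivalence classes. Simplicity allows us to straighten this tree into an array.

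\begin{Lemma}\label{lem:array}
Let $\lambda\geq|T|+|a|$ and $n<\omega$. Suppose that $(X_\xi/E_\xi,U_\xi)$ is a branching sequence for $a$ over $B$, of order type $\lambda^+\cdot n$, in which each $X_\xi$ and $E_\xi$ is defined by at most $\lambda$ formulas. Then there are indices $\xi_1>\cdots>\xi_n$ and elements $u_{j,i}\in X_{\xi_j}$ $(1\leq i,j\leq n)$ such that:

(i) for each $j$, the $u_{j,i}$ are pairwise not $U_{\xi_j}$-related;

(ii) for all $i_1,\ldots,i_n$ there is $a'\equiv_Ba$ with $E_{\xi_j}(a',u_{j,i_j})$ for all $j$.
\end{Lemma}

\begin{proof}
Put $e_\xi=a/E_\xi$. For a set of hyperimaginaries $D\supseteq B$, call $\xi$ \emph{wide over} $D$ if there are infinitely many $u\in X_\xi$, pairwise not $U_\xi$-related, with $u/E_\xi\equiv_{De_{<\xi}}e_\xi$. An automorphism over $B$ taking $a$ to $a_{\xi,i}$ fixes $e_{<\xi}$. So every $\xi$ is wide over $B$.

\vspace{2mm}
\noindent
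\emph{Claim.} Let $d\in X_\zeta/E_\zeta$ for some $\zeta$. With at most $\lambda$ exceptions, an index which is wide over $D$ is wide over $Dd$.

\vspace{2mm}
Put $D_\xi=De_{<\xi}$. By Lemma \ref{lem:local} it is enough to consider a wide $\xi$ for which $\tp(d/D_{\xi+1})$ does not divide over $D_\xi$. By Ramsey and compactness we can choose witnesses $(u_i)_{i<\omega}$ to wideness so that $(u_i/E_\xi)_{i<\omega}$ is $D_\xi$-indiscernible and starts with $e_\xi$. By nondividing there is $d'$ with $d'(u_i/E_\xi)\equiv_{D_\xi}de_\xi$ for all $i$. An automorphism over $D_\xi$ taking $d'$ to $d$ takes the $u_i$ to witnesses that $\xi$ is wide over $Dd$. This proves the claim.

\vspace{2mm}
Split $\lambda^+\cdot n$ into $n$ consecutive blocks of type $\lambda^+$. We go through the blocks from the top down. Suppose that rows $1,\ldots,j-1$ have been chosen, and let
$$B_j=B\cup\{u_{l,i}/E_{\xi_l}:l<j,\ i\leq n\}.$$
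By finitely many applications of the claim, some $\xi_j$ in the $j$th block from the top is wide over $B_j$. Let $u_{j,1},\ldots,u_{j,n}$ be among the witnesses, and let $\sigma_{j,i}$ be an automorphism over $B_je_{<\xi_j}$ taking $e_{\xi_j}$ to $u_{j,i}/E_{\xi_j}$. Then (i) holds.

For (ii), let $\tau=\sigma_{n,i_n}\circ\cdots\circ\sigma_{1,i_1}$. For $l<j$, the map $\sigma_{l,i_l}$ fixes $e_{\xi_j}$, because $\xi_j<\xi_l$. For $l>j$, it fixes $u_{j,i_j}/E_{\xi_j}$, which lies in $B_l$. Hence $\tau(e_{\xi_j})=u_{j,i_j}/E_{\xi_j}$ for all $j$, and we take $a'=\tau(a)$.
\end{proof}

To get the optimal bound we must exclude sequences of length $\lambda^+$. These are too short for Lemma \ref{lem:array}, and simplicity may be lost if one stretches them by compactness. So we first make simplicity uniform, in a countable reduct.

\begin{Lemma}\label{lem:main}
If $\tp(a/B)$ has $NTP_2$ and $\lambda=|T|+|a|$, then there is no branching sequence of length $\lambda^+$ for $a$ over $B$.
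\end{Lemma}

\begin{proof}
Suppose that $(X_\alpha/E_\alpha,U_\alpha)_{\alpha<\lambda^+}$ is one. We choose sets $\lambda^+\supseteq S_0\supseteq S_1\supseteq\cdots$ of size $\lambda^+$, $L$-formulas $U^m(x,x',z_m)$, and, for $\alpha\in S_m$, entourages $U^m_\alpha=U^m(x,x',b^m_\alpha)$ of $E_\alpha$ with $b^m_\alpha$ in $B$. At step $m$ we first pick an entourage for each remaining $\alpha$, and then shrink the index set so that all of them are instances of one formula. This is possible because there are only $\lambda$ formulas. We start with $U^0_\alpha=U_\alpha$, and always arrange that
\begin{itemize}
\item[(I)] $U^{m+1}_\alpha\subseteq U^m_\alpha$ and $U^{m+1}_\alpha\circ U^{m+1}_\alpha\subseteq U^m_\alpha$.
\end{itemize}
Once $U^1$ is chosen, $NTP_2$ and compactness give $n<\omega$ and $\psi(x)\in\tp(a/B)$ such that
\begin{itemize}
\item[(II)] no $n\times n$ array of instances $U^1(x,u,b)$ has $2$-inconsistent rows and all paths consistent with $\psi$.
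\end{itemize}
Name the finitely many parameters of $\psi$ by constants.

Let $L_0$ be the countable language consisting of the sorts and symbols which occur in $\psi$ or in some $U^m$, and let $x_0$ be the countable subtuple of $x$ consisting of the coordinates which occur. We also arrange:
\begin{itemize}
\item[(III)] for every $L_0$-formula $\varphi(x_0,y)$ and all $l,k<\omega$ there are $m>l$ and $h<\omega$ such that, for all $\alpha\in S_m$, there is no $(\varphi,U^l_\alpha,k)$-tree of height $h$ and branching $h$ in the set defined by $U^m_\alpha(x,x)$.
\end{itemize}
To handle a triple $(\varphi,l,k)$ at a step $m>l$, note that $X_\alpha$ is the intersection of the sets $V(x,x)$, for $V$ an entourage of $E_\alpha$ over $B$. So simplicity and compactness provide a suitable $U^m_\alpha$ and $h=h_\alpha$ for each $\alpha\in S_{m-1}$, and we shrink the index set to make $h_\alpha$ constant. Each triple involves finitely many symbols and variables, and only countably many triples are available at any step. Thus the usual bookkeeping deals with all of them in $\omega$ steps.

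Now pass to a monster model of the $L_0$-reduct. We claim that it contains an $x_0$-tuple $a^*$ satisfying $\psi$ and, for each $\xi<\omega_1\cdot n$, instances $V^m_\xi=U^m(x,x',c^m_\xi)$ $(m<\omega)$ and tuples $a^*_{\xi,i}$ $(i<\omega)$, with the following properties. Here $B^*$ is the set of all the parameters $c^m_\xi$.
\begin{itemize}
\item For each $\xi$, the $V^m_\xi$ are symmetric, contain $(a^*,a^*)$, and satisfy (I) and all the statements about trees obtained in (III).
\item For each $\xi$, the $a^*_{\xi,i}$ realize $\tp(a^*/B^*)$, are pairwise not $V^0_\xi$-related, and satisfy $V^m_\zeta(a^*,a^*_{\xi,i})$ for all $\zeta<\xi$ and all $m$.
\end{itemize}
These are first-order conditions, since the trees in (III) are finite. Finitely many of them mention only indices $\xi_1<\cdots<\xi_r$ and superscripts up to some $m$. They are then satisfied by $a$ and the original data at any $\alpha_1<\cdots<\alpha_r$ in $S_m$. The claim follows by compactness.

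By (I), $E^*_\xi=\bigcap_mV^m_\xi$ is an equivalence relation on $X^*_\xi=\{x_0:E^*_\xi(x_0,x_0)\}$. Every entourage of $E^*_\xi$ contains some $V^l_\xi$, so by (III) the quotient $X^*_\xi/E^*_\xi$ is simple in the reduct. Therefore $(X^*_\xi/E^*_\xi,V^0_\xi)_{\xi<\omega_1\cdot n}$ is a branching sequence for $a^*$ over $B^*$. Apply Lemma \ref{lem:array} in the reduct, with $\aleph_0$ for $\lambda$. The array of formulas $V^1_{\xi_j}(x,u_{j,i})$ has $2$-inconsistent rows, since $V^1_\xi\circ V^1_\xi\subseteq V^0_\xi$. Each of its paths is realized by a conjugate of $a^*$, so is consistent with $\psi$. This contradicts (II).
\end{proof}

\begin{Lemma}\label{lem:chain}
Let $G$ be a type-definable group with $NTP_2$, and let $(H_\alpha)_{\alpha<|T|^+}$ be type-definable subgroups with each $G/H_\alpha$ simple. Put $K_\alpha=\bigcap_{\beta<\alpha}H_\beta$, with $K_0=G$. Then $K_{\alpha+1}$ has bounded index in $K_\alpha$ for some $\alpha$.
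\end{Lemma}

\begin{proof}
Suppose not, and let everything be over $B$. For each $\alpha$ there is a $B$-indiscernible sequence $(g_i)$ in $K_\alpha$, of length $(2^{|T|+|B|})^+$, whose terms lie in distinct cosets of $H_\alpha$. By compactness there is a symmetric, relatively $B$-definable set $W_\alpha$ with $H_\alpha\subseteq W_\alpha\subseteq G$ and $g_i^{-1}g_j\notin H_\alpha W_\alpha H_\alpha$ for $i\neq j$. Let $U_\alpha$ be a symmetric formula over $B$ which on $G\times G$ expresses $x^{-1}x'\in W_\alpha$.

Let $Z_\alpha$ be the set of $a\in G$ such that $aK_\alpha$ contains infinitely many realizations of $\tp(a/B)$ which are pairwise not $U_\alpha$-related. It is type-definable. If $a\in\bigcap_\alpha Z_\alpha$, then $(G/H_\alpha,U_\alpha)_\alpha$ is a branching sequence for $a$ over $B$, contrary to Lemma \ref{lem:main}. So it suffices to show that, for $\alpha_1<\cdots<\alpha_r$, every coset $gK_{\alpha_1}$ meets $Z_{\alpha_1}\cap\cdots\cap Z_{\alpha_r}$.

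We use induction on $r$. Let $(g_i)$ be the sequence chosen for $\alpha_1$. Pick $a_i\in gg_iK_{\alpha_2}\cap Z_{\alpha_2}\cap\cdots\cap Z_{\alpha_r}$, or $a_i=gg_i$ if $r=1$. As $K_{\alpha_2}\subseteq K_{\alpha_1}\cap H_{\alpha_1}$, the $a_i$ lie in $gK_{\alpha_1}$ and are pairwise not $U_{\alpha_1}$-related. Infinitely many of them have the same type over $B$, and these belong to $Z_{\alpha_1}$.
\end{proof}

Next we remove the bounded error under $NIP$.

\begin{Lemma}\label{lem:nip}
Let $X$ be either the set of realizations of a complete type over $B$, or a $B$-type-definable group. Assume that $X$ has $NIP$, and put $\lambda=|T|+|x|$. Let $E\subseteq F$ be $B$-type-definable equivalence relations on $X$, given in the group case by left cosets of subgroups. If each $F$-class contains boundedly many $E$-classes, then $E=F\cap E'$ for some $E'$ relatively defined on $X$ by at most $\lambda$ formulas over $B$.
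\end{Lemma}

\begin{proof}
In this proof entourages of $E$ are over $B$ and are restricted to $X\times X$. In the group case we use only those of the form $x^{-1}x'\in W$. So $E$, $F$ and all entourages are preserved by a group $\Sigma$ acting transitively on $X$, namely $\Aut(\bar M/B)$ or the group of left translations. Fix $a\in X$.

Suppose that the lemma fails. Then for $\alpha<\lambda^+$ we can inductively choose $a_\alpha\in X$ and entourages $U^m_\alpha$ $(m<\omega)$ with $U^{m+1}_\alpha\circ U^{m+1}_\alpha\subseteq U^m_\alpha$ such that, writing $E_\alpha$ for the equivalence relation $\bigcap_mU^m_\alpha$,
$$(a,a_\alpha)\in F\cap\bigcap_{\beta<\alpha}E_\beta\quad\text{and}\quad(a,a_\alpha)\notin U^0_\alpha.$$
Passing to a subset of size $\lambda^+$, assume that the $U^3_\alpha$ are instances of one formula. By $NIP$ there is $n$ such that no $n$ of the formulas $U^3_\alpha(a,x)$ are shattered by $X$. Put $V_\alpha=U^{n+3}_\alpha$, so that the $n$-fold composite of $V_\alpha$ is contained in $U^3_\alpha$.

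By boundedness and compactness there is $r_\alpha<\omega$ such that among any $r_\alpha$ elements of the $F$-class of $a$, two are $V_\alpha$-related. Take $\gamma_0<\gamma_1<\cdots$ with the same value of $r$. By Ramsey's theorem we may assume that the truth value of $V_{\gamma_l}(a_{\gamma_i},a_{\gamma_j})$ is the same for all $i<j<l$. By the choice of $r$ it is ``true''. For $j<n$ put $\beta_j=\gamma_{2j}$ and $(u_j,w_j)=(a_{\gamma_{2j}},a_{\gamma_{2j+1}})$. Then
$$(u_j,w_j)\notin U^1_{\beta_j},\qquad (u_j,w_j)\in V_{\beta_l}\ \text{ for }l\neq j.\eqno(*)$$
The first assertion holds because $E_{\beta_j}(a,w_j)$ and $(a,u_j)\notin U^0_{\beta_j}$. For $l<j$ the second holds because $u_j$ and $w_j$ are both $E_{\beta_l}$-equivalent to $a$, and for $l>j$ it holds by our use of Ramsey's theorem.

Let $I=\{j_1<\cdots<j_s\}\subseteq n$. Using transitivity, choose $y_0=a,y_1,\ldots,y_s$ in $X$ such that $(y_{t-1},y_t)$ is in the $\Sigma$-orbit of $(u_{j_t},w_{j_t})$. If $l\notin I$, then every step is in $V_{\beta_l}$, so $U^3_{\beta_l}(a,y_s)$ holds. If $l=j_t$, then $(a,y_{t-1})$ and $(y_t,y_s)$ lie in $U^3_{\beta_l}$. In that case $U^3_{\beta_l}(a,y_s)$ would give $(y_{t-1},y_t)\in U^1_{\beta_l}$, contrary to $(*)$. So $U^3_{\beta_l}(a,y_s)$ holds exactly when $l\notin I$. As $I$ was arbitrary, this contradicts the choice of $n$.
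\end{proof}

Two type-definable groups are \emph{commensurable} if their intersection has bounded index in both. The last lemma is a form of \cite[Theorem 6.1]{Wagner}. We include a proof, by Wagner's method, of the precise statement that we need.

\begin{Lemma}\label{lem:wagner}
Let $G$ be type-definable over $\emptyset$, and let $H\leq G$ be type-definable. Suppose that the groups $\sigma(H)^g$, for $\sigma\in\Aut(\bar M)$ and $g\in G$, are pairwise commensurable. Then $H$ is commensurable with a normal subgroup of $G$ which is type-definable over $\emptyset$.
\end{Lemma}

\begin{proof}
Write $H=\bigcap_{W\in\mathcal W}W(G,c)$, where $\mathcal W$ is a small set of $L$-formulas closed under conjunction. Let $b$ range over the pairs $(c',g)$ with $c'\equiv c$ and $g\in G$. Put $W_b=W(G,c')^g$ and $H_b=\bigcap_WW_b$. Let $K$ range over the intersections of small nonempty families of the $H_b$.

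Let $\delta(K,b)$ be the set of $(W,n)\in\mathcal W\times\omega$ for which there are $g_1,\ldots,g_n\in K$ with $g_i^{-1}g_j\notin W_b$ for $i<j$. Let $m(K)$ consist of all subsets of the sets $\delta(K,b)$, as $b$ varies. The function $m$ is monotone and has boundedly many values, so it has a least value $m_0$. Call $K$ \emph{strong} if $m(K)=m_0$. By compactness and Zorn's lemma, $m_0$ has a maximal element $\Delta$. For strong $K$, the set $A(K)=\{b:\delta(K,b)=\Delta\}$ is nonempty. Put
$$N(K)=\{g\in G:gKH_b=KH_b\text{ for all }b\in A(K)\}.$$
As $KH_b$ is a bounded union of left cosets of $H_b$, its stabilizer is type-definable. This stabilizer lies between $K$ and $KH_b$, so contains $K$ with bounded index. Hence $N(K)$ is a bounded intersection of such stabilizers, and is type-definable.

Suppose that $K'\leq K$ are strong and $b\in A(K')$. Then $b\in A(K)$ by the maximality of $\Delta$. Moreover $K'H_b=KH_b$. Otherwise some $g\in K$ lies outside $K'W_b$ for some $W$. By commensurability there is a largest $n$ with $(W,n)\in\delta(K',b)$, and appending $g$ to a witnessing sequence gives $(W,n+1)\in\delta(K,b)$, a contradiction. It follows that $N(K)\leq N(K')\subseteq KH_b$.

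Thus $[N(K'):K]$ is bounded independently of $K'$. Small intersections of strong groups are strong, so there is a largest group $N$ of the form $N(K')$. It is type-definable and commensurable with $H$. Automorphisms of $\bar M$ and conjugations permute the groups $N(K')$, so they fix $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
By Lemma \ref{lem:closure}(i), $p/E$ is simple. Let $a\models p$ and $\lambda=|T|+|x|$, and suppose that there is no such $F$. For $\alpha<\lambda^+$ we choose equivalence relations $E_\alpha\supseteq E$ on $p$, each relatively defined by countably many formulas over $B$.

At stage $\alpha$, the relation $\bigcap_{\beta<\alpha}E_\beta$ is relatively defined by at most $\lambda$ formulas. So one of its classes contains unboundedly many $E$-classes, and since $p$ is complete, the class of $a$ does. Take a $Ba$-indiscernible sequence in this class whose terms are pairwise $E$-inequivalent. The terms are pairwise not $U_\alpha$-related, for some entourage $U_\alpha$ of $E$ over $B$. Choose entourages $U^m$ of $E$ over $B$ with $U^0=U_\alpha$ and $U^{m+1}\circ U^{m+1}\subseteq U^m$, and let $E_\alpha$ be the restriction of $\bigcap_mU^m$ to $p$. By Lemma \ref{lem:closure}(iii), $p/E_\alpha$ is simple.

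We have built a branching sequence of length $\lambda^+$, contradicting Lemma \ref{lem:main}. So $F$ exists. The $NIP$ statement now follows from Lemma \ref{lem:nip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(1) By Lemmas \ref{lem:closure} and \ref{lem:chain} there is a type-definable $K\leq G$ such that $G/K$ is $\cP$, and $K\cap H$ has bounded index in $K$ whenever $G/H$ is $\cP$. All the groups $\sigma(K)^g$ have these two properties, so they are pairwise commensurable. Lemma \ref{lem:wagner} gives a normal $\emptyset$-type-definable subgroup $N$ commensurable with $K$. If $G/H$ is $\cP$, then $H\cap N$ has bounded index in $N$. The converse follows from Lemma \ref{lem:closure}(iii).

(2) By compactness, $H$ is an intersection of subgroups which are relatively defined in $G$ by countably many formulas. Each of these has simple quotient by Lemma \ref{lem:closure}. Suppose that (2) fails and that such groups $H_\beta$ have been chosen for $\beta<\alpha$, where $\alpha<|T|^+$. Then $H$ has unbounded index in $K_\alpha=\bigcap_{\beta<\alpha}H_\beta$. Take a sequence $(g_i)$ in $K_\alpha$, indiscernible over all the parameters, with $g_0^{-1}g_1\notin H$. Choose such a group $H_\alpha$, over the parameters of $H$, which omits $g_0^{-1}g_1$. Then $K_\alpha\cap H_\alpha$ has unbounded index in $K_\alpha$. The resulting sequence contradicts Lemma \ref{lem:chain}.

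(3) The first assertion follows from (2) and Lemma \ref{lem:nip}. Now let $(H_\alpha)_{\alpha<|T|^+}$ be a descending chain of type-definable subgroups whose quotients are $\cP$. By Lemma \ref{lem:closure}(ii) and the first assertion, $\bigcap_\alpha H_\alpha$ is an intersection of at most $|T|$ definable sets. Each of these contains some $H_\alpha$, so the chain is eventually constant. Hence there is a least type-definable subgroup $N$ with $G/N$ being $\cP$. It is fixed by automorphisms and by conjugations, so it is normal and type-definable over $\emptyset$. If $H\supseteq N$, then $G/H$ is $\cP$ by Lemma \ref{lem:closure}(iii).
\end{proof}

\vspace{3mm}
We end with examples which mark the limits of the two theorems.

\begin{Example}
(i) \emph{The bound $|T|$ is optimal.} For infinite $\lambda$, take a direct sum of $\lambda$ infinite $\mathbb F_2$-vector spaces, with predicates for the kernels $H_i$ of the projections. The theory is stable and $|T|=\lambda$. In the monster model let $H=\bigcap_iH_i$. A subgroup which contains $H$ and is defined by fewer than $\lambda$ formulas contains an intersection of fewer than $\lambda$ of the $H_i$. So $H$ has unbounded index in it.

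(ii) \emph{Bounded index is needed.} Let $V$ be an infinite-dimensional symplectic space over $\mathbb F_2$. Its theory is simple and unstable. The subgroups $b^\perp$ have finite index and trivial intersection, so there is no least type-definable subgroup with stable quotient.

(iii) \emph{$NTP_2$ cannot be dropped.} Take instead an infinite-dimensional symplectic space $V$ over an algebraically closed field, with a sort for the field. For $b\neq0$ the quotient $V/b^\perp$ is a copy of the field, so it is stable and unbounded, whereas $V$ is not simple. The only $\emptyset$-invariant subgroups are $0$ and $V$, and neither can serve as $N$ in Theorem \ref{thm:groups}(1).
\end{Example}

\begin{Example}\label{ex:acvf}
\emph{An $M$-invariant type for which $E^{st}$ is not relatively type-definable over $M$.} Let $M$ be a countable model of $ACVF$, and let $\fC\succ M$ be as saturated as desired. Write $\Gamma$ and $k$ for the value group and residue field. Choose a decreasing sequence of balls over $M$, with radii cofinal in $\Gamma(M)$, whose intersection $S$ has no point in $M$. All points of $S$ have the same type over $M$. Fix $c\in S(\fC)$. The model $M'=M(c)^{alg}$ is an immediate extension of $M$.

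For $x=(x_1,x_2)$ with $v(x_1-c)=v(x_2-c)<\infty$, put
$$\delta(x)=v(x_1-c),\qquad f(x)=\res\frac{x_2-c}{x_1-c}.$$
Let $p$ say that $x$ is such a pair, that $f(x)\notin k(\fC)$, and that $\delta(x)$ lies above $\Gamma(M)$ but below every element of $\Gamma(\fC)$ which is above $\Gamma(M)$. By quantifier elimination $p$ is a complete type over $\fC$. If $c_1\in S(\fC)$ and $x\models p$, then $v(c-c_1)>\delta(x)$. So $p$ does not depend on the choice of $c$, and is $M$-invariant.

Since $k$ is stable, $f$ is constant on $E^{st}$-classes. Since $\delta$ is strictly monotone along a Morley sequence of $p$, it does not factor through the stable set $p/E^{st}$. So there are $E^{st}$-equivalent $u,w\models p$ with $\delta(u)<\delta(w)$ and $f(u)=f(w)$.

Take $t\in M$ of valuation $0$ and residue $\rho\neq-1$, and put $c'=c-t(w_1-c)\in S$. Computing with $c'$ in place of $c$ leaves $\delta(u)$, $\delta(w)$ and $f(u)$ unchanged. It replaces $f(w)$ by $(f(w)+\rho)/(1+\rho)$, which differs from $f(w)$ and is not in $k(M)$. Apply an automorphism over $M$ taking $c'$ to $c$. We get $(u',w')\equiv_M(u,w)$ such that $\delta(u'),\delta(w')>\Gamma(M)$, and $f(u'),f(w')$ are distinct and outside $k(M)$. Moving $(u',w')$ over $M'$, we may assume that its type over $\fC$ is finitely satisfiable in $M'$. As $\Gamma(M')=\Gamma(M)$ and $k(M')=k(M)$, both $u'$ and $w'$ then realize $p$. They are not $E^{st}$-equivalent, although $(u',w')\equiv_M(u,w)$.
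\end{Example}

Under $NIP$ there is also a least subgroup $G^{000}$ of bounded index among those which are invariant over some small set \cite{Gismatullin}. This has no analogue for stable quotients. Here we read the definition of stability with indiscernible sequences of representatives, and with orbits as types.

\begin{Example}
Let $V$ be a monster model of the theory of an $\mathbb F_2$-vector space with a predicate for a linearly independent set $D$, and a dense linear order without endpoints on $D$. Let $K$ be the span of $D$. A linear bijection of $V$ which induces an order automorphism of $D$ is an automorphism. So if a tuple consists of elements of $D$ and of vectors independent modulo $K$, then its type is determined by the order type of the former.

The theory has $NIP$. Indeed, let $(v_i)_{i<\omega}$ be an indiscernible sequence of vectors and $b$ a finite tuple. Either $v_i\notin K+\langle b\rangle$ for all large $i$, or $v_i-v_0$ is, for $i\geq1$, the sum of the entries of the $i$th term of an indiscernible sequence of finite tuples from $D$. In both cases $\tp(v_i/b)$ is eventually constant.

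For finite $A\subseteq D$, let $H_A$ be the span of all $d+d'$ such that $d,d'\in D$ have the same order type over $A$. It is $A$-invariant and has finite index in $K$. To see that $V/H_A$ is stable, let $(a_i,b_i)_{i\in\mathbb Z}$ be $A$-indiscernible, where $a_i\in V$ and $b_i$ is a real tuple containing $A$. If the $a_i$ are congruent modulo $K$, then they are congruent modulo $H_A$, so
$$(a_0+H_A,b_1)\equiv_A(a_{-1}+H_A,b_0)=(a_1+H_A,b_0).$$
Otherwise indiscernibility gives $a_i\notin K+\langle b_j\rangle$ for $i\neq j$, so $(a_0,b_1)\equiv_A(a_1,b_0)$. But $\bigcap_AH_A=0$ and $V$ is unstable. So there is no least invariant subgroup with stable quotient.
\end{Example}

Theorem \ref{thm:groups} writes $G^{st}$ as an intersection of definable sets, which need not be groups. In particular it does not settle the following problem from \cite{KP1}.

\begin{Problem}
Is there a group $G$ of finite exponent, definable in a $NIP$ theory, such that $G^{st}$ is not an intersection of definable subgroups?
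\end{Problem}

\end{document}
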